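# Minimax and margin-adaptive risk bounds for variable selection in classification trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a margin condition with rate exponent $\theta$, the known oracle inequalities for classification trees with $k$ leaves and $p$ covariates have remainder $(k\log(np)/n)^\theta$, and their penalties depend on the margin parameters. We replace this remainder by $((k\log(2s)+s\log p)/n)^\theta$, where $s$ is the number of distinct variables in the tree, and we attain it without knowing the margin. This is a special case of an oracle inequality valid for every distribution, whose remainder is an explicit integral of the distribution function $G$ of the margin. We prove a minimax lower bound that matches this remainder up to absolute constants for every $G$ with $G(1/2)=1$.

## 1. Setting and previous results

We observe $n\ge2$ independent copies of $(X,Y)\sim P$ on $\mathbb R^p\times\{0,1\}$, with $p\ge2$. Put
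$$\eta(z)=P(Y=1\mid X=z),\qquad f^*=\mathbf 1\{\eta\ge1/2\},\qquad m=|2\eta-1|.$$
Let $L$ and $L_n$ be the true and empirical misclassification rates, and set
$$\mathcal E(f)=L(f)-L(f^*)=P(m\mathbf 1\{f\ne f^*\}),\qquad \mathcal E_n(f)=L_n(f)-L_n(f^*).$$

A tree $T$ has a test $z^j>t$ at each internal node and a label at each leaf. We also write $T$ for its classifier. Let $k(T)$ be its number of leaves and $s(T)$ its number of distinct variables, with $s(T)=1$ for a single leaf. For $1\le s\le\min(k,p)$, let $\mathcal T_{k,s}=\{T:k(T)\le k,\ s(T)\le s\}$.

The letters $c,C$ denote positive absolute constants that may change from line to line. All selections are taken measurable, and all classes pointwise separable, as tree classes are.

The Mammen–Tsybakov margin condition, with $C_0\ge1$ and $\alpha\ge0$, is
$$P(m(X)\le t)\le C_0t^\alpha\quad\text{for all }t>0.\tag{MA}$$
Put $\theta=(1+\alpha)/(2+\alpha)$. In the notation of [1], $\alpha=1/(\kappa-1)$ and $\theta=\kappa/(2\kappa-1)$.

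### Best previous results

- Gey and Mary-Huard [1, Proposition 2] proved under (MA) that a penalized tree satisfies an oracle inequality with remainder of order $(k\log(np)/n)^\theta$.
- Xu, Ghosh and Tan [2, Theorem 3.8] obtained leading constant $1+\varepsilon$ with remainder of order $\varepsilon^{1-2\theta}(k\log(np)/n)^\theta$. In both papers the penalty depends on $C_0$ and $\alpha$.
- Hanneke, Wang and Xu [3] removed the logarithm from the bound of Massart and Nédélec [4] for a fixed class of VC dimension $d$ *that contains $f^*$*. Under (MA), empirical risk minimization (ERM) then has the optimal rate $(d/n)^\theta$. Combined with the bound $d=O(k\log(kp))$ of Leboeuf, LeBlanc and Marchand [5], this gives $(k\log(kp)/n)^\theta$ when $f^*$ is a tree of known size.
- For a margin bounded away from zero, Sauvé and Tuleau-Malot [6] used a penalty that charges each variable once. Their oracle is restricted to pruned CART trees. When the same data grow and prune the tree, their leaf term has order $ks\log(n/s)/n$.
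- Hold-out and aggregation over $M$ candidates adapt to the margin at an extra cost of order $(\log M/n)^\theta$ [7, 8]. When $M\to\infty$, this exceeds the optimal rate for a fixed tree.

## 2. New results

A *profile* is a nondecreasing right-continuous function $G:[0,\infty)\to[0,1]$ with $G(1)=1$. We say that $P$ *obeys* $G$ if $P(m(X)\le t)\le G(t)$ for all $t$. Every $P$ obeys its own margin distribution function, so the upper bounds below require no assumption on $P$.

For $0<\varepsilon\le1$ and $u>0$, define
$$\varphi_\varepsilon(u)=\int_0^\infty\min\Big\{G(t/\varepsilon),\frac u{t^2}\Big\}dt,\qquad
\psi_\varepsilon(u)=\int_0^\infty\frac u{t^2}\log\Big(1+\frac{t^2G(t/\varepsilon)}u\Big)dt,$$
and let both vanish at $u=0$. Put
$$D_{k,s}=k\log(8es)+s\log p,\qquad R_\varepsilon(k,s)=\varphi_\varepsilon(D_{k,s}/n)+\psi_\varepsilon(k/n).$$
We write $R_\varepsilon(T)=R_\varepsilon(k(T),s(T))$ and omit the subscript when $\varepsilon=1$.

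The first theorem is the direct improvement of [1, Proposition 2].

**Theorem 1 (penalized trees).** There is an absolute constant $C_1$ with the following property. Let $P$ obey $G$, let $0<\varepsilon\le1$ and $x\ge0$, and suppose $\operatorname{pen}(T)\ge C_1R_\varepsilon(T)$ for all $T$. With probability at least $1-e^{-x}$, all trees $\tilde T,T$ with $L_n(\tilde T)+\operatorname{pen}(\tilde T)\le L_n(T)+\operatorname{pen}(T)$ satisfy
$$\mathcal E(\tilde T)+\tfrac12\operatorname{pen}(\tilde T)\le(1+\varepsilon)\mathcal E(T)+3\operatorname{pen}(T)+C\varphi_\varepsilon(x/n).$$

The following estimator does not use $G$, $\varepsilon$ or $x$.

1. From the first $n_1=\lceil n/2\rceil$ observations, form any nonempty family $\mathcal S$ of trees with at most $n$ leaves. It may consist of all such trees, or of the pruned subtrees of a greedily grown tree.
2. List candidates $T_1,\dots,T_M$ by one of two rules.
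   - **(A)** For each $(k,s)$ with $k\le n$ and $\mathcal S\cap\mathcal T_{k,s}\neq\emptyset$, in lexicographic order, take a minimizer of $L_{n_1}$ over $\mathcal S\cap\mathcal T_{k,s}$.
   - **(B)** For each $\lambda\ge0$, take a minimizer of $L_{n_1}(T)+\lambda k(T)$ over $\mathcal S$ with the fewest leaves. Keep one tree of each size that occurs, and order them by size. This is CART's cost-complexity path.
3. Start with $T_1$ as the incumbent. For $j=2,\dots,M$, let $N_+$ count the held-out observations on which $T_j$ is right and the incumbent is wrong, and let $N_-$ count the reverse. Make $T_j$ the incumbent if
$$N_+-N_->\sqrt{6(N_++N_-)\log j}.$$
Output the last incumbent $\hat T$.

**Theorem 2 (adaptation).** Let $P$ obey $G$, and let $0<\varepsilon\le1$ and $x\ge0$. Under rule (A), with probability at least $1-2e^{-x}$,
$$\mathcal E(\hat T)\le\inf_{T\in\mathcal S}\big\{(1+\varepsilon)\mathcal E(T)+CR_\varepsilon(T)\big\}+C\varphi_\varepsilon(x/n).$$
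If $\mathcal S$ consists of all trees with at most $n$ leaves, then
$$\mathbb E\,\mathcal E(\hat T)\le\inf_{\text{all trees }T}\big\{(1+\varepsilon)\mathcal E(T)+CR_\varepsilon(T)\big\}.\tag{1}$$
Under rule (B), both statements hold with $D_{k,s}$ replaced by $k\log(8ep^2)$.

For a class $\mathcal F$, let $\mathfrak M(\mathcal F,G)=\inf_{\hat f}\sup_P\mathbb E\,\mathcal E(\hat f)$. The infimum is over all estimators. The supremum is over all $P$ that obey $G$ and satisfy $\mathcal E(f)=0$ for some $f\in\mathcal F$.

**Theorem 3 (optimality).** For every profile $G$, every $n\ge2$, and $2\le s\le\min(p,k-1)$,
$$c\,G(1/2)\min\{1,R(k,s)\}\le\mathfrak M(\mathcal T_{k,s},G)\le C\min\{1,R(k,s)\}.$$

**Corollary 4.** In the minimax statements of (a) and (b), take $k,s$ as in Theorem 3.

**(a)** Under (MA), with $G(t)=\min(1,C_0t^\alpha)$,
$$R_\varepsilon(k,s)\le C\,C_0^{1-\theta}\varepsilon^{1-2\theta}\Big(\frac{D_{k,s}+\alpha k}n\Big)^\theta .$$
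Up to constants depending only on $C_0$ and $\alpha$, the minimax risk is
$$\min\Big\{1,\Big(\frac{k\log s+s\log p}{n}\Big)^\theta\Big\}.$$

**(b)** Under the condition $m(X)\ge\mu$ a.s., where $\sqrt{D_{k,s}/n}\le\mu\le1/2$, the minimax risk is, up to absolute constants,
$$\frac{k\log s+s\log p+k\log(n\mu^2/k)}{n\mu}.$$

**(c)** Suppose that (MA) holds, that $X\in[0,1]^p$, and that $\eta$ is a $\beta$-Hölder function of $s$ unknown coordinates, with $0<\beta\le1$. Then the estimator in (1), with rule (A), satisfies
$$\mathbb E\,\mathcal E(\hat T)=O\Big(n^{-\frac{(1+\alpha)\beta}{(2+\alpha)\beta+s}}+\Big(\frac{\log p}n\Big)^\theta\Big),$$
where the constant depends only on $s,\beta,\alpha,C_0$ and the Hölder constant.

**(d)** For any class $\mathcal F$ of VC dimension $d\ge1$ and any $P$ obeying $G$, ERM satisfies
$$\mathbb E\,\mathcal E(\hat f)\le(1+\varepsilon)\inf_{f\in\mathcal F}\mathcal E(f)+C\psi_\varepsilon(d/n).$$
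There is a class of VC dimension $d$ with $\mathfrak M(\mathcal F,G)\ge c\,G(1/2)\min\{1,\psi(d/n)\}$ for all $G$ and $n$.

Thus, under (MA), the term $k\log n$ of [1, 2] and the term $k\log k$ coming from [3, 5] both disappear. The factor $\log p$ is paid once per variable instead of once per node. Rule (B) shows that the linear CART penalty attains $(k\log p/n)^\theta$ for every margin exponent, whereas [1] justified it only for a margin bounded away from zero.

In (c), the first term is the rate of Audibert and Tsybakov [9] for $s$ known variables, with no logarithmic loss. Part (d) extends the rate of [3] to arbitrary profiles and to classes that do not contain $f^*$.

**Scope.** Some factor such as $G(1/2)$ is needed in Theorem 3: with noiseless labels, improper learners avoid the term $k\log(n/k)$ [10]. We do not claim that the dependence on $\varepsilon$ is optimal. As in [1, 2], we make no claim of computational efficiency for optimization over all trees.

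## 3. Preliminaries

### The rate functions

The integrands defining $\varphi_\varepsilon$ and $\psi_\varepsilon$ are nonnegative, nondecreasing and concave in $u$. Both functions are therefore nondecreasing, concave and subadditive. A change of variables gives $\varphi_\varepsilon(u)=\varepsilon\varphi(u/\varepsilon^2)$. Hence, for $a\ge1$,
$$\varphi_\varepsilon(au)\le a\varphi_\varepsilon(u),\qquad\varphi_{\varepsilon/a}(u)\le a\varphi_\varepsilon(u).\tag{2}$$
The scaling identity and (2) also hold for $\psi$.

Define
$$h=h_\varepsilon(u)=\min\{t>0:t^2G(t/\varepsilon)\ge u\}.$$
Then $G(t/\varepsilon)\le u/h^2$ for $t<h$, and $\varphi_\varepsilon(u)=\int_0^hG(t/\varepsilon)\,dt+u/h$. So, for $P$ obeying $G$,
$$u/h\le\varphi_\varepsilon(u)\le2u/h,\qquad P(\varepsilon m<h)\le u/h^2.\tag{3}$$
We have $h\le1$ if $u\le1$, and $h=\sqrt u$ if $u\ge1$. In particular, $\varphi_\varepsilon(u)\ge\min(u,1)$.

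### Counting trees

For $D\ge k\ge1$, say that a class has *growth $(D,k)$* if it induces at most $e^D(1+N/k)^k$ labelings of any $N$ points.

**Lemma 5.** The class $\mathcal T_{k,s}$ has growth $(D_{k,s},k)$. If $2\le s\le\min(p,k-1)$, its VC dimension $V$ satisfies $\max(k,cD_{k,s})\le V\le CD_{k,s}$. In particular, trees with $k\ge3$ leaves have VC dimension of order $k\log p$.

*Proof.* By adding redundant splits, we may assume there are exactly $k$ leaves. There are at most $p^s$ sets of variables, $4^k$ shapes, $s^k$ assignments of variables to nodes, and $2^k$ leaf labelings. Fix all of these.

The *numbers* of points in the $k$ leaves then determine which leaf each point reaches. Indeed, they determine how many points go left at the root. The sets $\{i:z_i^j\le t\}$ are nested in $t$, so this number determines which points go left. Now repeat the argument in the two subtrees. There are $\binom{N+k-1}{k-1}\le e^k(1+N/k)^k$ vectors of leaf counts, which proves the growth bound.

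It follows that
$$V\log2\le D_{k,s}+k\log(1+V/k)\le D_{k,s}+k\log2+V/2,$$
so $V\le CD_{k,s}$.

For the lower bound, any $k$ distinct points on a coordinate axis are shattered. Next take $K$ blocks of $\lfloor\log_2q\rfloor$ points each, where $1\le q\le p-1$. Give block $b$ first coordinate $b$. Within each block, let coordinates $2,\dots,q+1$ display all binary patterns on its points. Separating the blocks and then making one split in each realizes every labeling. This uses $2K$ leaves and at most $1+\min(K,q)$ variables. The choices $(K,q)=(\lfloor k/2\rfloor,s-1)$ and $(\lfloor s/2\rfloor,p-1)$ give
$$V\ge\max\big\{k,\ \lfloor k/2\rfloor\lfloor\log_2(s-1)\rfloor,\ \lfloor s/2\rfloor\lfloor\log_2(p-1)\rfloor\big\}\ge cD_{k,s}.$$
For the last assertion, take $s=\min(p,k-1)$. ∎

## 4. A uniform deviation inequality

In this section $\mathcal F$ has growth $(D,k)$. Put $A_f=\{f\ne f^*\}$ and $\xi=2\cdot\mathbf 1\{Y=f^*(X)\}-1$. With $P_n$ the empirical measure,
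$$\mathcal E_n(f)-\mathcal E(f)=(P_n-P)(\xi\mathbf 1_{A_f}).$$
The next proof combines Dudley's extraction argument [11], chaining, and offset symmetrization as in [12, 13].

**Lemma 6.** Let $S$ be a measurable set of covariate values, and let $0<\tau\le1$ and $y\ge0$. With probability at least $1-2e^{-y}$, every $f\in\mathcal F$ satisfies
$$|(P_n-P)(\xi\mathbf 1_{A_f\cap S})|\le\tau P(A_f\cap S)+\frac C{n\tau}\Big[D+k\log\Big(1+\frac{n\tau^2P(S)}k\Big)+y\Big].$$

*Proof.* Put $\gamma=\tau/2$ and $B(N)=D+k\log(1+N\gamma^2/k)$.

**Step 1: covers.** Fix $N$ points, and let $\mathcal V\subset\{0,1\}^N$ be the set of traces of the $A_f$ on them. A maximal subset of $\mathcal V$ with pairwise Hamming distances greater than $r$ is an $r$-cover. Let $e^H$ be its size.

If $H>0$, then $r<N$ and $H\ge\log 2$. Draw $q=\lceil2NH/r\rceil\le4NH/r$ coordinates independently and uniformly. They fail to separate some pair of the subset with probability at most $\frac12e^{2H}e^{-qr/N}<1$. The growth bound therefore gives
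$$H\le D+k\log\Big(1+\frac{4NH}{rk}\Big)\le D+k\log\Big(1+\frac{8N}r\Big)+k\log\Big(1+\frac H{2k}\Big).$$
The last term is at most $H/2$. So in all cases
$$H\le2D+2k\log(1+8N/r).\tag{4}$$

**Step 2: chaining.** Fix $a_i\in[-2,2]$, and let $\sigma_i$ be independent uniform signs. Put
$$Z(v)=\sum_i\sigma_ia_iv_i,\qquad U=\max_{v\in\mathcal V}\big(Z(v)-\gamma\|v\|_2^2\big).$$
We have $\mathbb Ee^{\lambda Z(v)}\le e^{2\lambda^2\|v\|_2^2}$.

Write $\Lambda_\lambda(W)=\lambda^{-1}\log\mathbb Ee^{\lambda W}$. This is nondecreasing in $\lambda>0$. By Hölder's inequality,
$$\Lambda_\lambda\Big(\sum_lW_l\Big)\le\sum_l\Lambda_{\lambda_l}(W_l)\quad\text{whenever}\quad\sum_l\lambda_l^{-1}\le\lambda^{-1}.\tag{5}$$

Let $r_l=4^{-l}k/\gamma^2$ and $\lambda_l=2^{l-1}\gamma$, for $l=0,1,\dots$ up to the first index with $r_l<1$. Let $\mathcal V_l$ be the $r_l$-cover from Step 1, and let $\pi_lv$ be a point of $\mathcal V_l$ nearest to $v$. At the last level, $\pi_lv=v$. By (4), $\log|\mathcal V_l|\le C(l+1)B(N)$.

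We have $U\le\gamma r_0+\sum_{l\ge0}U_l$, where
$$U_0=\max_{v\in\mathcal V_0}\big(Z(v)-\gamma\|v\|_2^2\big),\qquad U_l=\max_{v\in\mathcal V}Z(\pi_lv-\pi_{l-1}v)\quad(l\ge1).$$
Bound each exponentiated maximum by a sum. Since $2\lambda_0=\gamma$ and $\|\pi_lv-\pi_{l-1}v\|_2^2\le5r_l$,
$$\Lambda_{\lambda_0}(U_0)\le\frac{\log|\mathcal V_0|}{\lambda_0},\qquad\Lambda_{\lambda_l}(U_l)\le\frac{\log(|\mathcal V_l||\mathcal V_{l-1}|)}{\lambda_l}+10\lambda_lr_l.$$
Each right side is at most $C(l+1)2^{-l}B(N)/\gamma$. As $\sum_l\lambda_l^{-1}\le4/\gamma$, (5) gives $\Lambda_{\gamma/4}(U)\le C'B(N)/\gamma$ for an absolute constant $C'\ge4$. Thus, with $\lambda=\gamma/C'$,
$$\mathbb E_\sigma e^{\lambda U}\le e^{B(N)}.\tag{6}$$

**Step 3: symmetrization.** Write $I_f=\mathbf 1_{A_f\cap S}$. Fix a sign $\pm$, and put
$$W=n\sup_f\{\pm(P-P_n)(\xi I_f)-2\gamma PI_f\},\qquad a=\pm\xi-\gamma.$$
For an independent copy $P_n'$ of $P_n$,
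$$\pm(P_n'-P_n)(\xi I_f)-2\gamma P_n'I_f=(P_n'-P_n)(aI_f)-\gamma(P_n'+P_n)I_f.$$
Apply Jensen's inequality to the second sample, and exchange the $i$th observations of the two samples at random, independently for each $i$. The resulting supremum is at most a sum of two variables, each distributed as
$$U=\sup_f\sum_{i=1}^n\big(\sigma_ia(X_i,Y_i)-\gamma\big)I_f(X_i).$$
By Cauchy–Schwarz and (6),
$$\mathbb Ee^{\lambda W/2}\le\mathbb Ee^{\lambda U}\le\mathbb Ee^{B(N)},$$
where $N=\#\{i:X_i\in S\}$ is binomial with mean $\bar N=nP(S)$.

By concavity, $B(N)\le B(\bar N)+b(N-\bar N)$, where $b=B'(\bar N)$ satisfies $0<b\le1$ and $b\bar N\le k$. Also
$$\mathbb Ee^{b(N-\bar N)}\le e^{\bar N(e^b-1-b)}\le e^{b^2\bar N}\le e^k.$$
By Markov's inequality, $W\le(2/\lambda)(B(\bar N)+k+y)$ with probability at least $1-e^{-y}$. A union bound over the two signs completes the proof. ∎

We now split the covariate space into dyadic margin levels. Hanneke, Wang and Xu [3] use this decomposition under (MA).

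**Proposition 7.** Let $P$ obey $G$, and let $0<\varepsilon\le1$ and $x\ge0$. With probability at least $1-e^{-x}$, every $f\in\mathcal F$ satisfies
$$|\mathcal E_n(f)-\mathcal E(f)|\le\varepsilon\mathcal E(f)+C\varphi_\varepsilon\Big(\frac{D+x}n\Big)+C\psi_\varepsilon\Big(\frac kn\Big).$$

*Proof.* Let $u=(D+x)/n$. If $u>1$, then $\varphi_\varepsilon(u)\ge1$ and the claim is trivial. Otherwise $h=h_\varepsilon(u)\le1$. Put $\tau_j=2^{j-1}h$ for $j\ge0$, and
$$S_0=\{\varepsilon m<h\},\qquad S_j=\{\tau_j\le\varepsilon m<2\tau_j\}\quad(j\ge1).$$
The sets $S_j$ with $\tau_j\le1$ partition the space. Apply Lemma 6 to each of them, with $\tau=\tau_j$ and $y=x+j+2$. The total failure probability is less than $e^{-x}$. There are three kinds of terms to sum.

First, by (3),
$$\sum_j\tau_jP(A_f\cap S_j)\le\varepsilon\mathcal E(f)+\tau_0P(S_0)\le\varepsilon\mathcal E(f)+\varphi_\varepsilon(u).$$
Second,
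$$\sum_j\frac{D+x+j+2}{n\tau_j}\le\frac{Cu}h\le C\varphi_\varepsilon(u).$$
Third, $P(S_j)\le G(2\tau_j/\varepsilon)$, so
$$\frac k{n\tau_j}\log\Big(1+\frac{n\tau_j^2P(S_j)}k\Big)\le4\int_{2\tau_j}^{4\tau_j}\frac k{nt^2}\log\Big(1+\frac{nt^2G(t/\varepsilon)}k\Big)dt.$$
These intervals do not overlap, so the sum over $j$ is at most $4\psi_\varepsilon(k/n)$. ∎

**Proof of Theorem 1.** Apply Proposition 7 to every $\mathcal T_{k,s}$, with $\varepsilon/3$ in place of $\varepsilon$ and $x+2k$ in place of $x$. The total failure probability is at most $e^{-x}\sum_kke^{-2k}\le e^{-x}$. Using $D_{k,s}\ge3k$, subadditivity and (2), we obtain an absolute constant $C_1$ such that, for all trees $T$,
$$|\mathcal E_n(T)-\mathcal E(T)|\le\frac\varepsilon3\mathcal E(T)+\frac{C_1}2\big(R_\varepsilon(T)+\varphi_\varepsilon(x/n)\big).$$
For $\tilde T,T$ as in the theorem, this gives
$$(1-\varepsilon/3)\mathcal E(\tilde T)+\tfrac12\operatorname{pen}(\tilde T)\le(1+\varepsilon/3)\mathcal E(T)+\tfrac32\operatorname{pen}(T)+C_1\varphi_\varepsilon(x/n).$$
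Divide by $1-\varepsilon/3\in[2/3,1]$ and use $(1+\varepsilon/3)/(1-\varepsilon/3)\le1+\varepsilon$. ∎

## 5. Adaptation

Step 3 of the estimator is a sequence of sign tests, in the spirit of Lepski's method and its use in [14]. Its cost depends on the position of a good candidate in the list, and not on the length of the list.

**Lemma 8.** Apply Step 3 to fixed classifiers $f_1,\dots,f_M$, using $n$ observations from a distribution obeying $G$, and call the output $\hat f$. For each $j_0\le M$, $0<\varepsilon\le1$ and $x\ge0$, with probability at least $1-e^{-x}$,
$$\mathcal E(\hat f)\le(1+\varepsilon)\mathcal E(f_{j_0})+C\varphi_\varepsilon\Big(\frac{\log(2j_0)+x}n\Big).$$

*Proof.* Put $J=\lceil2j_0e^x\rceil$, $u=(\log(6J)+x)/n$ and $\delta=\varepsilon/12$. Then $nu\le5(\log(2j_0)+x)$. The claim is trivial if $u>1$, so assume $u\le1$. Put $h=h_\delta(u)\le1$ and $w=u/h\le\varphi_\delta(u)$.

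*Steps after $J$.* Suppose $i<j$ and $L(f_j)\ge L(f_i)$. For this fixed pair, conditionally on $N_++N_-$, the count $N_+$ is binomial with success probability at most $1/2$. By Hoeffding's inequality, $f_j$ passes the test against $f_i$ with probability at most $j^{-3}$. Summing over $i<j$ and $j>J$ shows that, outside an event of probability $1/J\le e^{-x}/2$, no step after $J$ increases the risk of the incumbent.

*Steps up to $J$.* If $|\zeta|\le1$ and $0<\lambda\le1$, then $Pe^{\lambda\zeta}\le\exp(\lambda P\zeta+\lambda^2P\zeta^2)$. Hence
$$\mathbb P\big((P_n-P)\zeta>\lambda P\zeta^2+u/\lambda\big)\le e^{-nu}.$$
For each $i\le\min(J,M)$, apply this to $\zeta=\pm\xi\mathbf 1_{A_{f_i}}$ with $\lambda=h$, and to $\zeta=\mathbf 1_{A_{f_i}}$ with $\lambda=1$. By (3), $hP(A_{f_i})\le\delta\mathcal E(f_i)+w$. So, outside an event of probability $3Je^{-nu}=e^{-x}/2$, all these $i$ satisfy
$$|\mathcal E_n(f_i)-\mathcal E(f_i)|\le\delta\mathcal E(f_i)+2w,\qquad hP_n(A_{f_i})\le2\delta\mathcal E(f_i)+3w.\tag{7}$$

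Let $f_a$ be the incumbent after step $j_0$, and put $\Delta=P_n(A_{f_a})+P_n(A_{f_{j_0}})$. Either $a=j_0$, or $f_{j_0}$ failed its test against $f_a$. In both cases,
$$\mathcal E_n(f_a)-\mathcal E_n(f_{j_0})\le\sqrt{6\Delta u}\le h\Delta/2+3w\le\delta\big(\mathcal E(f_a)+\mathcal E(f_{j_0})\big)+6w.$$
Together with (7), this gives
$$(1-2\delta)\mathcal E(f_a)\le(1+2\delta)\mathcal E(f_{j_0})+10w.$$

Let $f_b$ be the incumbent after step $\min(J,M)$. Every replacement lowers the empirical risk, so (7) gives
$$(1-\delta)\mathcal E(f_b)\le(1+\delta)\mathcal E(f_a)+4w.$$
Finally, $\mathcal E(\hat f)\le\mathcal E(f_b)$, and $\frac{(1+\delta)(1+2\delta)}{(1-\delta)(1-2\delta)}\le1+8\delta\le1+\varepsilon$. Bounding $w$ by means of (2) finishes the proof. ∎

**Proof of Theorem 2.** Under rule (B), interpret $R_\varepsilon$ throughout with $k\log(8ep^2)\ge D_{k,s}$ in place of $D_{k,s}$.

Put $\operatorname{pen}=C_2R_\varepsilon$, where $C_2\ge6C_1$ is an absolute constant chosen below. This penalty is used only in the proof. By (2), it satisfies the hypothesis of Theorem 1 for sample size $n_1$ and parameter $\varepsilon/3$.

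The criterion $L_{n_1}+\operatorname{pen}$ takes finitely many values on $\mathcal S$. Let $\tilde T$ be a minimizer with the fewest leaves, and put $\tilde k=k(\tilde T)$. We claim that *some candidate $T_j$ with $j\le\tilde k^2$ is also a minimizer and has $\tilde k$ leaves.*

Under (A), take the candidate indexed by $(\tilde k,s(\tilde T))$. Its empirical risk, penalty and size are no larger than those of $\tilde T$, and its position is at most $\tilde k^2$.

Under (B), the penalty is a nondecreasing concave function of $k$. We use the observation of Scott [15] that such penalties select trees on the cost-complexity path. Let $\lambda\ge0$ be a supergradient at $\tilde k$. For all $T\in\mathcal S$,
$$L_{n_1}(\tilde T)\le L_{n_1}(T)+\operatorname{pen}(T)-\operatorname{pen}(\tilde T)\le L_{n_1}(T)+\lambda(k(T)-\tilde k),$$
and the first inequality is strict if $k(T)<\tilde k$. So size $\tilde k$ occurs in the list, at position at most $\tilde k$. The listed tree has the least empirical risk among trees of that size in $\mathcal S$. This proves the claim.

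Condition on the first $n_1$ observations. Apply Lemma 8, with parameter $\varepsilon/3$ and $j_0=j$, to the remaining $n-n_1\ge n/3$ observations. Since $\log(2j)\le3\tilde k$, we have $\varphi_\varepsilon(\log(2j)/n)\le R_\varepsilon(T_j)$. Thus, with probability at least $1-e^{-x}$,
$$\mathcal E(\hat T)\le(1+\varepsilon/3)\mathcal E(T_j)+C_3R_\varepsilon(T_j)+C_3\varphi_\varepsilon(x/n),$$
where the absolute constant $C_3$ does not depend on $C_2$.

Take $C_2=\max(6C_1,2C_3)$. The first two terms are then at most $(1+\varepsilon/3)\big(\mathcal E(T_j)+\frac12\operatorname{pen}(T_j)\big)$. Theorem 1 and $(1+\varepsilon/3)^2\le1+\varepsilon$ give the probability bound.

To obtain (1), integrate over $x$, using $\varphi_\varepsilon(x/n)\le(1+x)\varphi_\varepsilon(1/n)$ and $\varphi_\varepsilon(1/n)\le R_\varepsilon(T)$. Trees with more than $n$ leaves may be included in the infimum, because they have $R_\varepsilon(T)\ge1$. ∎

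## 6. The lower bound

To match the integral $\psi$, all margin levels must contribute to the risk at the same time. We arrange this by hiding a path in a binary tree whose levels have different margins. The second-moment calculation is of the kind used for path detection in [16].

Say that $\mathcal F$ *contains a $(K,I)$-forest* if there are distinct points $z_0$ and $z_{b,v}$, for $1\le b\le K$ and $v\in\bigcup_{i=1}^I\{0,1\}^i$, with the following property. For every $\omega=(\omega_1,\dots,\omega_K)\in(\{0,1\}^I)^K$, some $f_\omega\in\mathcal F$ satisfies
$$f_\omega(z_0)=0,\qquad f_\omega(z_{b,v})=\mathbf 1\{v\text{ is a prefix of }\omega_b\}.$$
Write $g=G(1/2)$ and $h(\cdot)=h_1(\cdot)$.

**Lemma 9.** If $\mathcal F$ contains a $(K,I)$-forest and $0<u\le\min(K/n,4^{-I})$, then
$$\mathfrak M(\mathcal F,G)\ge\frac{gu}{256}\sum_{i=1}^I\frac1{h(4^iu)}.$$

*Proof.* Put
$$t_i=h(4^iu)\le1,\qquad m_i=\min(t_i,1/2)\ge t_i/2,\qquad w_i=\frac{gu}{64Kt_i^2}.$$
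Under $P_\omega$, a point $z_{b,v}$ with $|v|=i$ has mass $w_i$, and its label equals $f_\omega(z_{b,v})$ with probability $(1+m_i)/2$. The remaining mass is at $z_0$, with label $0$.

Since $t_i^2G(t_i)\ge4^iu$, level $i$ has total mass $K2^iw_i\le2^{-i}gG(t_i)$. All levels together therefore have mass at most $g$, so $P_\omega$ is well defined. For $t<1/2$,
$$P_\omega(m\le t)\le\sum_{i:\,t_i\le t}2^{-i}G(t_i)\le G(t).$$
For $1/2\le t<1$, we have $P_\omega(m\le t)\le g\le G(t)$. Hence $P_\omega$ obeys $G$, and $f_\omega$ is a Bayes classifier for it.

Draw $\omega$ uniformly. Fix $b$ and $i$. Condition on all $\omega_{b'}$ with $b'\ne b$, and on the prefix $v$ of $\omega_b$ of length $i-1$. Let $Q_0$ and $Q_1$ be the laws of the sample given that the next bit of $\omega_b$ is $0$ or $1$. Define $P_\circ$ like $P_\omega$, except that the path in block $b$ stops at $v$.

At a point of depth $l$, the $\chi^2$ divergence between the two possible label laws is $\chi_l=4m_l^2/(1-m_l^2)\le16m_l^2/3$. Since $u\le K/n$, we have $nw_l\chi_l\le1/12$.

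Let $\omega,\omega'$ be independent draws from the conditional prior defining $Q_a$, where $a\in\{0,1\}$. Let $N$ be the number of nodes of depth at least $i$ shared by their paths in block $b$. Then $\mathbb P(N\ge r)\le2^{1-r}$ for $r\ge1$. Summing over the atoms gives
$$\int\frac{dP_\omega}{dP_\circ}\frac{dP_{\omega'}}{dP_\circ}\,dP_\circ=1+\sum_{l=i}^{i+N-1}w_l\chi_l.$$
Raising to the power $n$ and averaging,
$$1+\chi^2(Q_a\,\|\,P_\circ^{\otimes n})\le\mathbb Ee^{N/12}\le\sum_{r\ge1}2^{-r}e^{r/12}=\frac{e^{1/12}}{2-e^{1/12}}<\frac54.$$
Total variation distance is at most $\frac12\sqrt{\chi^2}$, so the triangle inequality gives $\mathrm{TV}(Q_0,Q_1)\le1/2$.

Each of the points $z_{b,v0}$ and $z_{b,v1}$ has opposite Bayes labels under $Q_0$ and $Q_1$. Any estimator therefore mislabels each of them with average probability at least $1/4$. So level $i$ of block $b$ contributes at least $w_im_i/2$ to the average excess risk. Summing over $b$ and $i$ gives the lower bound
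$$\frac K2\sum_{i=1}^Iw_im_i\ge\frac{gu}{256}\sum_{i=1}^I\frac1{t_i}.\qquad∎$$

**Proof of Theorem 3.** The upper bound follows from (1) with $\varepsilon=1$. For the lower bound, write $D=D_{k,s}$ and $\mathfrak M=\mathfrak M(\mathcal T_{k,s},G)$.

*The term $\varphi$.* Any $2K+1$ shattered points form a $(K,1)$-forest. By Lemma 5, we may take $K\ge cD$. Lemma 9 with $u=\frac14\min(K/n,1)$, together with (2) and (3), gives
$$\mathfrak M\ge cg\min\{1,\varphi(D/n)\}.\tag{8}$$
If $\varphi(D/n)\ge1$, we are done. Assume from now on that $\varphi(D/n)<1$, so that $D<n$.

*Forests of every depth.* Let $K=\lfloor k/3\rfloor\ge k/5$. We show that $\mathcal T_{k,2}$ contains a $(K,I)$-forest for every $I$. Let $[l_v,r_v)\subset[0,1)$ be the dyadic interval with address $v$. Put
$$z_{b,v}=(2b+l_v,\ r_v,\ 0,\dots,0),\qquad z_0=0.$$
Given $\omega$, let $a_b$ be the midpoint of the interval with address $\omega_b$. Separate the blocks by splitting the first coordinate at $2b+3/2$ for $1\le b<K$. In block $b$, predict $1$ exactly when $z^1\le2b+a_b$ and $z^2>a_b$.

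This tree has $3K$ leaves and uses two variables. It labels $z_0$ with $0$. It labels $z_{b,v}$ with $1$ exactly when $l_v\le a_b<r_v$, that is, when $v$ is a prefix of $\omega_b$.

*The term $\psi$.* Let $u=K/n<1$, let $I\ge0$ be the largest integer with $4^Iu\le1$, and put $t_i=h(4^iu)$ for all $i\ge1$. For $y\ge0$,
$$\log(1+y)\le2\min(y,1)+2\sum_{i\ge1}\mathbf 1\{y\ge4^i\}.$$
Substitute $y=t^2G(t)/u$ and integrate against $u\,dt/t^2$. This gives
$$\psi(u)\le2\varphi(u)+2u\sum_{i\ge1}t_i^{-1}.$$
For $i>I$ we have $t_i=2^i\sqrt u>1$, so $\sum_{i>I}t_i^{-1}\le2$. Also $u\le\varphi(u)$. Lemma 9 controls the sum over $i\le I$, which is empty if $I=0$. We obtain
$$g\psi(u)\le6g\varphi(u)+512\,\mathfrak M\le C\,\mathfrak M,$$
where the last step uses $u\le D/n$ and (8). Since $\psi(k/n)\le5\psi(u)$, combining this with (8) gives $gR(k,s)\le C\,\mathfrak M$. ∎

## 7. Proof of Corollary 4

**(a)** Let $q=2+\alpha=1/(1-\theta)$. Since $h(u)\ge(u/C_0)^{1/q}$, (3) gives $\varphi(u)\le2C_0^{1-\theta}u^\theta$. The substitution $t=(u/C_0)^{1/q}v$ gives
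$$\psi(u)\le C_0^{1-\theta}u^\theta\int_0^\infty\frac{\log(1+v^q)}{v^2}\,dv\le(\alpha+4)C_0^{1-\theta}u^\theta.$$
Here we bounded the logarithm by $v^q$ on $[0,1]$ and by $\log2+q\log v$ on $[1,\infty)$. The bound on $R_\varepsilon$ follows from the scaling identities and $1+\alpha\le2(1+\alpha)^\theta$.

Conversely, for $u\le1$ we have $h(u)\le u^{1/q}$, so $\varphi(u)\ge u^\theta$. Also $G(1/2)\ge2^{-\alpha}$. Theorem 3 now gives the minimax rate.

**(b)** Take $G(t)=\mathbf 1\{t\ge\mu\}$, so that $G(1/2)=1$. Then $\varphi(D_{k,s}/n)=D_{k,s}/(n\mu)$. Integration by parts gives
$$\psi(u)=\frac u\mu\log\Big(1+\frac{\mu^2}u\Big)+\int_\mu^\infty\frac{2u}{u+t^2}\,dt,$$
and the last integral lies in $[0,2u/\mu]$. Apply Theorem 3.

**(c)** Divide each relevant coordinate into $N$ equal intervals, and label each cell by the value of $f^*$ at its centre. This gives a tree $T$ with $N^s$ leaves and at most $s$ variables. Wherever $T\ne f^*$, we have $m=O(N^{-\beta})$. By (MA), $\mathcal E(T)=O(N^{-\beta(1+\alpha)})$. By (1) and part (a),
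$$\mathbb E\,\mathcal E(\hat T)=O\big(N^{-\beta(1+\alpha)}+(N^s/n)^\theta+(\log p/n)^\theta\big).$$
Take $N=\lceil n^{1/((2+\alpha)\beta+s)}\rceil$.

**(d)** By Sauer's lemma, $\mathcal F$ induces at most $\sum_{i\le d}\binom Ni\le\binom{N+d}d\le e^d(1+N/d)^d$ labelings of $N$ points. So it has growth $(d,d)$. Apply Proposition 7 with $\varepsilon/3$, use the definition of ERM, and integrate over $x$. The upper bound follows because $\varphi_\varepsilon\le\psi_\varepsilon/\log2$.

For the lower bound, take as domain a point $z_0$ and the non-root nodes of $d$ infinite binary trees. Let $\mathcal F$ consist of the indicators of unions of one infinite branch from each tree. One node from each tree gives a shattered set. No two nodes of the same tree are shattered, and $z_0$ always has label $0$. Hence the VC dimension is $d$. This class contains a $(d,I)$-forest for every $I$, so the proof of Theorem 3 applies with $K=D=d$. ∎
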